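\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dfn}[1]{{\bf #1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\title[A short proof of the rational Positivstellens\"atze]{A short proof of the Positivstellens\"atze for noncommutative rational expressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Noncommutative rational function, noncommutative Positivstellensatz, linear matrix inequality, order unit}
\subjclass[2020]{Primary 13J30, 16K40, 47L07; Secondary 15A22, 47A63}

\begin{document}

\begin{abstract}
We give short proofs of Pascoe's two Positivstellens\"atze for noncommutative rational expressions: the strict one for Archimedean constraints and the perfect one for a monic linear matrix inequality. Each follows from Hahn--Banach separation and a single lemma of linear algebra, which says that the action of a rational expression on a vector is determined inside a finite dimensional subspace. No polynomial Positivstellensatz is used. In the convex case the certificate has Gram matrices of size linear in the length of the expression.
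\end{abstract}
\maketitle

\section{Introduction}

We study sums of squares certificates for noncommutative rational expressions which are positive on a set of operators cut out by polynomial inequalities. For polynomials, such certificates go back to \cite{Hel, McC, HM, HKM}. Klep, Pascoe and Vol\v{c}i\v{c} \cite{KPV} treated rational functions which are defined and positive everywhere, and Pascoe \cite{Pas} proved the two constrained results which appear below as Theorems \ref{arch} and \ref{convex}. The convex one was later extended to expressions with singularities and to operator coefficients \cite{Vol, JKV}. Our purpose is to prove both of Pascoe's theorems directly.

A \dfn{noncommutative polynomial} is a complex linear combination of words in the letters $x_1,\ldots,x_d$, and a \dfn{matricial} one is a matrix of these, possibly rectangular. The involution $*$ conjugates scalars, reverses words and transposes matrices. A collection $\cP$ of self-adjoint matricial polynomials is \dfn{Archimedean} if for each $i$ it contains $C_i-x_i^2$ for some real $C_i$.

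Write $\cD_\cP$ for the class of $d$-tuples $X$ of bounded self-adjoint operators on a nonzero separable Hilbert space such that $p(X)\geq 0$ for every $p\in\cP$. In \cite{Pas} the space is infinite dimensional. Admitting matrices changes nothing, since $X$ can always be replaced by a direct sum of countably many copies of itself. An operator is $>0$ if it is positive semidefinite and invertible. The polynomial model for what follows is this.

\begin{theorem}[Helton, McCullough \cite{HM}]\label{poly}
If $\cP$ is Archimedean, then a self-adjoint matricial polynomial which is $>0$ on $\cD_\cP$ is a finite sum of terms $w^*pw$, with $w$ a matricial polynomial and $p\in\cP\cup\{1\}$.
\end{theorem}

The proofs in \cite{Pas} adjoin a variable for each inverse. The first then bounds the inverses uniformly and applies Theorem \ref{poly} inside an induction. The second appeals to the Positivstellensatz of Helton, Klep and Nelson \cite{HKN} for a variety intersected with a convex set. We need no new variables, no bounds on inverses, and neither of these theorems.

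We do use the familiar method of separation followed by a Gelfand--Naimark--Segal construction, as in \cite{Put, HM, HKM, KPV}. Lemma \ref{key} is a variant of the recursion behind the set $\mathcal{C}_r$ in \cite[Section 3]{Pas}, and its treatment of inverses also occurs in \cite[Section 4]{Vol}. What we add is the observation that, once the lemma is stated for arbitrary linear maps, the whole separation argument can be run on the subspace it provides, or on the polynomial multiples of that subspace.

\section{The rational Positivstellensatz}

A \dfn{rational expression} is built from scalars and the letters $x_i$ by the operations $a+b$, $ab$ and $a^{-1}$. It is \dfn{defined} at a tuple $T$ of linear maps on a vector space if, in computing its value $a(T)$, we only have to invert bijections. A \dfn{matricial} rational expression is a matrix of such expressions. As usual, expressions are taken to be \dfn{nondegenerate}, that is, defined at some tuple of square matrices, and $a\equiv b$ means that $a$ and $b$ agree at all matrix tuples where both are defined. The equivalence classes form the free skew field \cite{KVV}. We use only that they form an algebra, to which $*$ extends.

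\begin{theorem}[Pascoe {\cite[Theorem 2.1]{Pas}}]\label{arch}
Let $\cP$ be Archimedean, and let $q\equiv q^*$ be an $n\times n$ rational expression which is defined and $>0$ at every point of $\cD_\cP$. Then
\begin{equation}\label{sos}
q\equiv\sum_i s_i^*s_i+\sum_j r_j^*p_jr_j,
\end{equation}
where the sums are finite, $p_j\in\cP$, and $s_i,r_j$ are matricial rational expressions defined on $\cD_\cP$.
\end{theorem}

The hypothesis $q\equiv q^*$ is implicit in \cite{Pas} and is forced by \eqref{sos}. All of our work with inverses is in the following lemma.

\begin{lemma}\label{key}
Let the expression $a$ be defined at a tuple $T$ of linear maps on a vector space $E$, and let $v\in E$. There is a finite dimensional subspace $F=F(a,v)$, containing $v$ and $a(T)v$, with the following property. If $a$ is defined at a tuple $X$ of linear maps on a vector space $H$, and $\pi\colon F\to H$ is a linear map such that
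\begin{equation}\label{int}
\pi(T_if)=X_i\pi(f)\quad\text{whenever $f$ and $T_if$ lie in $F$,}
\end{equation}
then
\begin{enumerate}
\item[(i)] $\pi(a(T)v)=a(X)\pi(v)$;
\item[(ii)] $\pi=0$ if $\pi(v)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $F(c,v)=\C v$ for a scalar $c$, put $F(x_i,v)=\C v+\C T_iv$, and continue by
\begin{align*}
F(a+b,v)&=F(a,v)+F(b,v),\\
F(ab,v)&=F(b,v)+F(a,b(T)v),\\
F(a^{-1},v)&=F(a,w),\quad\text{where } w=a(T)^{-1}v.
\end{align*}
Each space contains the two required vectors. Since \eqref{int} passes to subspaces, we may use induction on the expression. Statement (i) is clear for scalars, letters and sums. For a product,
$$\pi(a(T)b(T)v)=a(X)\pi(b(T)v)=a(X)b(X)\pi(v).$$
For an inverse, $\pi(v)=\pi(a(T)w)=a(X)\pi(w)$, so $\pi(w)=a(X)^{-1}\pi(v)$. Finally, if $\pi(v)=0$, then by (i) $\pi$ kills the vector $T_iv$, $b(T)v$ or $w$ introduced in the relevant rule, and (ii) follows by induction too.
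\end{proof}

We apply the lemma as follows, for any collection $\cP$ and any $n\times n$ expression $q=(q_{kl})$ defined on $\cD_\cP$. Let $\cR$ be the $*$-algebra of classes of expressions defined on $\cD_\cP$. Let $E=\cR^{1\times n}$ be the space of rows, with standard rows $e_1,\ldots,e_n$, and let $T_i$ be left multiplication by $x_i$. Every subexpression of $q_{kl}$ gives an element of $\cR$, so $q_{kl}$ is defined at $T$ and acts by left multiplication. Set
$$F_q=\sum_{k,l}F(q_{kl},e_l).$$
For rows $f$ and $g$, the product $g^*f$ is an $n\times n$ matrix, and $q=\sum_{k,l}e_k^*(q_{kl}e_l)$ is a sum of such products with $f,g\in F_q$.

Suppose now that $\lambda$ is a linear functional defined on these products, that $X\in\cD_\cP$ acts on $H$, and that $\pi\colon F_q\to H$ is a linear map satisfying \eqref{int} on $F_q$ and $\langle\pi(f),\pi(g)\rangle=\lambda(g^*f)$. With $\xi=(\pi(e_1),\ldots,\pi(e_n))$, part (i) gives
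\begin{equation}\label{eval}
\lambda(q)=\sum_{k,l}\langle\pi(q_{kl}e_l),\pi(e_k)\rangle=\langle q(X)\xi,\xi\rangle.
\end{equation}

\begin{proof}[Proof of Theorem \ref{arch}]
Let $V\subseteq E$ be the smallest subspace which contains $F_q$ and is invariant under the $x_i$. Let $W$ be the real span of $\{v^*v : v\in V\}$. By polarization, $W$ is the self-adjoint part of the span of the products $w^*v$ with $v,w\in V$. Hence $W$ contains $q$. It also contains the cone $M$ of finite sums of terms $w^*pw$, where $p\in\cP\cup\{1\}$ and $w$ is a matrix with rows in $V$. We must show that $q\in M$.

Let $u=\sum f_j^*f_j$ for a basis $(f_j)$ of $F_q$, and consider those $v\in V$ for which $cu-v^*v\in M$ for some $c\geq0$. They include the $f_j$. They form a subspace, because
$$2v^*v+2w^*w-(v+w)^*(v+w)=(v-w)^*(v-w)\in M.$$
This subspace is invariant under the $x_i$, because with $C=\max(0,C_1,\ldots,C_d)$ we have
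\begin{equation}\label{bound}
Cv^*v-(x_iv)^*(x_iv)=v^*(C-x_i^2)v\in M.
\end{equation}
So it is all of $V$. Thus for each $h\in W$ we have $u+th\in M$ for all small real $t$; that is, $u$ is an algebraic interior point of $M$ in $W$.

Suppose $q\notin M$. A convex set with an algebraic interior point can be separated from any point outside it by a nonzero linear functional \cite[Theorem V.1.12]{DS}. So there is $\lambda\neq0$ on $W$ with $\lambda\geq0$ on $M$ and $\lambda(q)\leq0$. Extend it complex linearly to $W+iW$. The form $\langle v,w\rangle=\lambda(w^*v)$ on $V$ is positive semidefinite and nonzero. Dividing out null vectors and completing, we get a separable Hilbert space $H\neq0$ and a map $\pi\colon V\to H$ with dense range.

By \eqref{bound}, the rule $X_i\pi(v)=\pi(x_iv)$ defines bounded operators on $H$, and they are self-adjoint since $x_i^*=x_i$. If $p\in\cP$, and $\eta$ is obtained by applying $\pi$ to the rows of $w$, then $\langle p(X)\eta,\eta\rangle=\lambda(w^*pw)\geq0$. Hence $X\in\cD_\cP$, and \eqref{eval} applies. Moreover $\xi\neq0$, since otherwise $\pi$ would vanish on $F_q$ by Lemma \ref{key}(ii), and so on $V$. Therefore $\lambda(q)=\langle q(X)\xi,\xi\rangle>0$, a contradiction.
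\end{proof}

The induction in \cite{Pas} serves to bound each inverse by a multiple of the identity. Taking $u$ as the order unit makes this unnecessary. (Order units other than $1$ are used in the commutative theory in \cite{BSS}.) If $q$ is a polynomial, then $V$ consists of polynomial rows, so we have also proved Theorem \ref{poly}.

The proof of Theorem \ref{arch} still applies if one prefers to test equivalence on operators, which covers expressions defined at no matrix tuple. Let $\Omega$ be the class of self-adjoint operator tuples at which $q$ is defined, and take for $\cR$ the expressions defined on $\Omega$, modulo agreement on $\Omega$. If $q=q^*$ on $\Omega$, we obtain \eqref{sos} on all of $\Omega$.

\section{The convex perfect rational Positivstellensatz}

A \dfn{monic linear pencil} is a polynomial $L=I+\sum A_ix_i$ with self-adjoint $m\times m$ complex coefficients. The set $\cD_L=\cD_{\{L\}}$ is automatically convex, and it may be unbounded. For polynomials on such a set, Helton, Klep and McCullough \cite{HKM} showed that strict positivity is not needed. The rational counterpart is the following.

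\begin{theorem}[Pascoe {\cite[Theorem 3.1]{Pas}}]\label{convex}
Let $L$ be a monic linear pencil, and let $r$ be an $n\times n$ rational expression defined on $\cD_L$. Then $r\geq0$ on $\cD_L$ exactly when
\begin{equation}\label{sosL}
r\equiv\sum_i s_i^*s_i+\sum_j r_j^*Lr_j
\end{equation}
for finitely many matricial rational expressions $s_i,r_j$ defined on $\cD_L$.
\end{theorem}

We will use the identity principle: \emph{an expression defined on $\cD_L$ which vanishes at all self-adjoint matrix tuples with $L(X)>0$ is equivalent to $0$.} Indeed, at each matrix size the entries of its value are ordinary rational functions of the entries of $X$. They vanish on the self-adjoint tuples near $0$, and these are Zariski dense among all tuples.

\begin{proof}
Suppose $r\geq0$ on $\cD_L$. Then $r\equiv r^*$ by the identity principle. Form $\cR$ and $F=F_r$ as in Section 2, with $\cP=\{L\}$. Let $W$ be the self-adjoint part of the span of all $g^*f$ and $g^*x_if$ with $f,g\in F$. This is a finite dimensional real space containing $r$. Put $\hat L=1\oplus L$, fix a norm on the space $F^{m+1}$ of matrices with $m+1$ rows taken from $F$, and let $K\subseteq W$ be the convex hull of the compact set
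$$\{-r\}\cup\{w^*\hat Lw : w\in F^{m+1},\ \|w\|=1\}.$$

We claim that $0\in K$. If not, then since $K$ is compact, some linear functional $\lambda$ on $W$ is strictly positive on $K$. Extend it complex linearly. Then $\langle f,g\rangle=\lambda(g^*f)$ is an inner product on $F$, and
$$\langle X_if,g\rangle=\lambda(g^*x_if)$$
defines self-adjoint operators $X_i$ on $F$. For $w\in F^m$ we have $\langle L(X)w,w\rangle=\lambda(w^*Lw)\geq0$, so $X\in\cD_L$. Also $X_if=x_if$ whenever $f$ and $x_if$ lie in $F$, so the identity map of $F$ satisfies \eqref{int}. By \eqref{eval}, $\lambda(r)=\langle r(X)\xi,\xi\rangle\geq0$. This contradicts $\lambda(-r)>0$.

We therefore have a finite sum
$$t\,r=\sum_j t_j\,w_j^*\hat Lw_j,\qquad t\geq0,\quad t_j>0,\quad t+\sum_j t_j=1,\quad\|w_j\|=1.$$
If $t=0$, the sum is not empty, and evaluating it shows that $w_1(X)=0$ at every self-adjoint matrix tuple with $L(X)>0$. The identity principle then gives $w_1=0$, which is false. So $t>0$, and dividing by $t$ gives \eqref{sosL}.

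Conversely, assume \eqref{sosL}. Its right side is positive semidefinite on $\cD_L$, so it is enough to check that the two sides agree at operator points of $\cD_L$ as well as at matrix points. Let $a$ be an entry of their difference, let $X\in\cD_L$, and let $v$ be a nonzero vector. Apply Lemma \ref{key} with $T=X$, and let $Y$ be the compression of $X$ to $F(a,v)$. Since $L(Y)$ is a compression of $L(X)$, the matrix tuple $Y$ lies in $\cD_L$. The identity map of $F(a,v)$ satisfies \eqref{int} for the tuples $X$ and $Y$, so $a(X)v=a(Y)v=0$.
\end{proof}

Taking $L=1$ shows that an everywhere defined, positive matricial expression is a sum of squares of everywhere defined expressions, as in \cite{KPV, Pas}.

The proof also bounds the certificate. By induction, $F(a,v)$ is spanned by $v$ and at most one further vector for each occurrence of a letter in $a$. So if there are $\ell$ occurrences of letters in the entries of $r$, then $N=\dim F_r\leq n+\ell$. All rows of the $s_i$ and $r_j$ lie in $F_r$. In a basis of $F_r$, the two sums in \eqref{sosL} are thus given by positive semidefinite Gram matrices of sizes $N$ and $mN$. Factoring these, we need at most $n+\ell$ terms in the first sum and $m(n+\ell)$ in the second.

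For comparison, the proofs in \cite{Vol, JKV} work in the span of all products of subexpressions up to a certain length. They show that a truncated cone there is closed, and then extend the resulting operators into the domain of $r$. The extension step is what lets them allow singularities in $\cD_L$, which we, like \cite{Pas}, exclude.

\begin{thebibliography}{99}

\bibitem{BSS} S. Burgdorf, C. Scheiderer and M. Schweighofer, Pure states, nonnegative polynomials and sums of squares, \emph{Comment. Math. Helv.} 87 (2012), 113--140.

\bibitem{DS} N. Dunford and J. T. Schwartz, \emph{Linear Operators, Part I}, Interscience, 1958.

\bibitem{Hel} J. W. Helton, ``Positive'' noncommutative polynomials are sums of squares, \emph{Ann. of Math.} 156 (2002), 675--694.

\bibitem{HKM} J. W. Helton, I. Klep and S. McCullough, The convex Positivstellensatz in a free algebra, \emph{Adv. Math.} 231 (2012), 516--534.

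\bibitem{HKN} J. W. Helton, I. Klep and C. S. Nelson, Noncommutative polynomials nonnegative on a variety intersect a convex set, \emph{J. Funct. Anal.} 266 (2014), 6684--6752.

\bibitem{HM} J. W. Helton and S. McCullough, A Positivstellensatz for non-commutative polynomials, \emph{Trans. Amer. Math. Soc.} 356 (2004), 3721--3737.

\bibitem{JKV} A. Jindal, I. Klep and J. Vol\v{c}i\v{c}, Noncommutative rational Positivstellens\"atze with operator coefficients, arXiv:2611.17493 (2026).

\bibitem{KVV} D. S. Kaliuzhnyi-Verbovetskyi and V. Vinnikov, Noncommutative rational functions, their difference-differential calculus and realizations, \emph{Multidimens. Syst. Signal Process.} 23 (2012), 49--77.

\bibitem{KPV} I. Klep, J. E. Pascoe and J. Vol\v{c}i\v{c}, Regular and positive noncommutative rational functions, \emph{J. Lond. Math. Soc.} 95 (2017), 613--632.

\bibitem{McC} S. McCullough, Factorization of operator-valued polynomials in several non-commuting variables, \emph{Linear Algebra Appl.} 326 (2001), 193--203.

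\bibitem{Pas} J. E. Pascoe, Positivstellens\"atze for noncommutative rational expressions, \emph{Proc. Amer. Math. Soc.} 146 (2018), 933--937; arXiv:1703.06951.

\bibitem{Put} M. Putinar, Positive polynomials on compact semi-algebraic sets, \emph{Indiana Univ. Math. J.} 42 (1993), 969--984.

\bibitem{Vol} J. Vol\v{c}i\v{c}, Hilbert's 17th problem in free skew fields, \emph{Forum Math. Sigma} 9 (2021), e61.

\end{thebibliography}

\end{document}
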